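\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Frob}{\mathrm{Frob}\,}
\newcommand{\Image}{\mathrm{Image}}
\newcommand{\Pol}{\mathrm{Pol}}

\begin{document}
\title{\bf Generically large images of geometric $4$-dimensional Galois
representations: a proof by counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large image theorem of Dieulefait and Vila for
four-dimensional geometric families with coefficients in an imaginary
quadratic field. A count of polynomials of small degree replaces the
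classification of subgroups of finite linear and unitary groups. Three of the
seven original conditions suffice. We compute the image exactly, which
corrects the original statement by an index $2$ at the inert primes
$\ell\equiv 3 \pmod 4$.
\end{abstract}

\section{Introduction}

This article concerns compatible families of four-dimensional Galois
representations coming from geometry, with Hodge--Tate weights $0,1,2,3$ and
coefficients in an imaginary quadratic field $K$. Under seven conditions on
the characteristic polynomials of Frobenius, Dieulefait and Vila proved that
for almost every prime $\ell$ (all but finitely many) the projective image
contains $\PSL(4,\Z_\ell)$ or $\PSU(4,\Z_\ell)$, according as $\ell$ is split
or inert in $K$ (cf.\ \cite{DV1}, Theorem 5.1). We give a simpler proof of
their theorem.

Tame inertia at $\ell$ provides a diagonal matrix $\tau(x)$ which lies in the
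residual image $G$ for every $x$ in some $\F_q^*$, and whose entries are powers
of $x$ with exponents much smaller than $q$. It follows at once that a
polynomial of degree less than $(\ell-1)/3$ vanishing on $G$ also vanishes on
the connected algebraic group $H$ generated by the $G$-conjugates of
$\tau(\bar\F_\ell^*)$. Three of the seven conditions force
$H=\GL(4,\bar\F_\ell)$. Then $G$ has at least as many elements as there are
monomials of such degree in $16$ variables, and this alone shows that $G$
contains $\SL(4,\ell)$ or $\SU(4,\ell)$.

We obtain the exact image. In \cite{DV1} the projective image at an inert prime
is stated to be equal to $\PSU(4,\Z_\ell)$. We prove this for
$\ell\equiv1\pmod4$. For $\ell\equiv 3\pmod 4$ the equality is false: we prove
that the projective image contains $\PSU(4,\Z_\ell)$ with index $2$.

Theorems of this type go back to Serre's work on elliptic curves (cf.\
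\cite{S1}), and we know of two earlier methods for the present case. The proof
in \cite{DV1} goes through the list of maximal subgroups of the finite linear
and unitary groups of degree four. The sequel \cite{DV2} relies on that
analysis, and notes that $K$ may be any imaginary quadratic field and that
conditions 1) and 6) are redundant. The second method is that of Hui and
Larsen (cf.\ \cite{H1}, \cite{HL}, \cite{H2}), who prove large image theorems
for general monodromy groups of type $A$. Following Serre (cf.\ \cite{S2},
no.~137), they approximate $G$ by a reductive group over $\F_\ell$, built from
Nori's theory \cite{N} and tame inertia tori, and compare its formal character
with the $\ell$-adic one. Both methods rest on a structure theorem for
arbitrary subgroups of a finite linear group. Here its place is taken by
Lemma~\ref{count}, whose proof is a few lines long. The subfield, field
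extension and exceptional cases of \cite{DV1} never come up, and $H$ needs
neither a rational structure nor a comparison with characteristic zero.

Several of the ideas are borrowed. Extending tame inertia to an algebraic
torus is due to Serre (cf.\ \cite{S2}; see also \cite{Do}). The count is an
instance of the polynomial method, as in Dvir's work on Kakeya sets (cf.\
\cite{Dv}, \cite{NW}). The passage from bounded index to equality is familiar
from strong approximation. The congruences in sections 5.1 and 5.2 come from
\cite{DV1}, and the lifting in section 5.6 is Serre's argument (cf.\ \cite{S},
IV, 3.4). All these steps are proved below.

\section{Geometric representations}

Let $K=\Q(\sqrt{-d})$, with $d>0$ squarefree, and let $\OO$ be its ring of
integers; in \cite{DV1}, $d=3$. We write $\lambda$ for a prime of $K$, $\ell$
for its residue characteristic and $\chi$ for the $\ell$-adic cyclotomic
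character, with $\chi(\Frob p)=p$ and Hodge--Tate weight $1$. An inertia group
at $p$ is denoted by $I_p$.

Fix a smooth projective variety $S/\Q$, and let $N$ be the product of its bad
primes. We are given a compatible family
$$\sigma_\lambda:G_\Q\longrightarrow \GL(4,\OO_\lambda)$$
occurring in $H^3_{et}(S_{\bar\Q},\Q_\ell)\otimes K_\lambda$, or in its dual
according to sign conventions, with Hodge--Tate weights $0,1,2,3$ and
determinant $\chi^6$. For $p\nmid N\ell$ it is unramified at $p$, and
$\sigma_\lambda(\Frob p)$ has characteristic polynomial
$$\Pol_p(x)=x^4-a_px^3+b_px^2-p^3\bar a_px+p^6,\qquad a_p\in\OO,\ b_p\in\Z .$$

As in \cite{DV1}, the geometry is used through three standard facts.
\begin{itemize}
\item[(a)] The complex roots of $\Pol_p$ have absolute value $p^{3/2}$
(cf.\ \cite{De}).
\item[(b)] If $\ell\nmid N$ and $\ell>\dim S$, then $\sigma_\lambda$ is
crystalline at $\ell$ (cf.\ \cite{FM}).
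\item[(c)] There is an integer $M>0$ such that $\sigma_\lambda(g)^M$ is
unipotent for all $\lambda$, all $p\neq\ell$ and all $g\in I_p$. Indeed, for
each $p\mid N$ an open subgroup of $I_p$ independent of $\ell\ne p$ acts
unipotently on the cohomology (cf.\ \cite{Be}, Proposition 6.3.2).
\end{itemize}
We take $M$ divisible by $4$. We put $C=3^{16}\cdot 16!$ and assume throughout
that
$$\ell\nmid Nd,\qquad \ell>\max(C,\dim S).$$
Let $k=\bar\F_\ell$ be the residue field of a prime of $\bar\Q$ above
$\lambda$; congruences between algebraic integers are taken modulo this prime.
The reduction $\bar\sigma_\lambda$ acts on $V=k^4$, and $G$ denotes its image.

\section{Connected subgroups of $\GL(4,k)$}

We need one consequence of the basic theory of roots and weights (cf.\
\cite{Hum}, \S\S 27 and 31).

\begin{lemma}\label{connected}
Let $H\subseteq\GL(4,k)$ be a closed connected subgroup which is irreducible
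on $V$ and does not contain $\SL(4,k)$. If $g\in \GL(4,k)$ normalizes $H$ and
has eigenvalues $\beta_1,\dots,\beta_4$, then $(\beta_i\beta_j)^4=(\det g)^2$
for some $i\neq j$.
\end{lemma}

\begin{proof}
Being irreducible, $H$ is reductive with scalar centre. Its derived group $H'$
is therefore semisimple and irreducible. Since $\dim H'<15$, its simple factors
have type $A_1$, $A_2$, $B_2$ or $G_2$.

Suppose that a factor $A$ has type $A_2$, and consider the weights of $A$ on
$V$. A rotation of order $3$ in the Weyl group fixes no non-zero weight, and
$3\nmid 4$, so there is a vector $v\neq0$ of weight zero. A non-zero multiple
of a root has six conjugates, so it is not a weight of $V$. Hence all root
groups of $A$ fix $v$. The $H'$-stable subspace $V^A$ is then non-zero, so it
is $V$, which is absurd.

For the other three types the Weyl group contains $-1$, so every irreducible
representation of $H'$ is self-dual. Thus $H'$ preserves a non-degenerate
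bilinear form on $V$, unique up to a scalar, and $g$ multiplies this form by
some $c$. Then $(\det g)^2=c^4$, and $\beta\mapsto c/\beta$ permutes the
eigenvalues. Either $\beta_i\beta_j=c$ for some $i\ne j$, or $\beta_i^2=c$ for
all $i$. The lemma follows in both cases.
\end{proof}

\section{The action of inertia and the order of the image}

We use the theorem of Fontaine and Laffaille (cf.\ \cite{FL}, in particular
Theorem 5.3) in the following form.

\begin{theorem}\label{fl}
Let $\ell\geq5$ and let $W$ be a crystalline $\Q_\ell$-representation of
$G_{\Q_\ell}$ with Hodge--Tate weights $w_1,\dots,w_m\in[0,3]$. For a suitable
$q=\ell^n$, and $\theta:I_\ell\to\F_q^*\subset k^*$ a fundamental character of
level $n$, the characters of $I_\ell$ on the semisimplified reduction of $W$
over $k$ are $\theta^{e_1},\dots,\theta^{e_m}$, where $0\le e_i<q$, the digits
of $e_i$ in base $\ell$ are at most $3$, and $e_i\equiv w_i \pmod\ell$.
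\end{theorem}

\noindent Remark: In the usual wording, a simple constituent of dimension $r$
over $\F_\ell$ is described by an exponent with $r$ digits, and all these
digits together are the weights. The $r$ characters of the constituent over
$k$ are obtained by rotating its digits, and passing to a common level $n$
repeats them periodically. This gives the form above.

\medskip
Apply the theorem to $\sigma_\lambda$, viewed over $\Q_\ell$. If $\ell$ is
inert, this doubles the list of weights. It also doubles the list of
characters, since the characters of $I_\ell$ on $V$ are permuted by raising to
the $\ell$-th power (conjugate by a Frobenius at $\ell$). So, for $\ell$ split
or inert, the characters of $I_\ell$ on $V$ are
$\theta^{e_1},\dots,\theta^{e_4}$, where
\begin{equation}\label{exponents}
\text{the } e_i \text{ are distinct and }\quad
0\le e_i\le 3\,\frac{q-1}{\ell-1}.
\end{equation}

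Choose $\gamma\in I_\ell$ lifting a topological generator of tame inertia, and
let $t$ be the semisimple part of $\bar\sigma_\lambda(\gamma)$. Then $t$ is a
power of $\bar\sigma_\lambda(\gamma)$, and $\bar\sigma_\lambda(I_\ell)$ is
generated by $t$ and elements of $\ell$-power order. In a suitable basis of $V$
we have $t=\tau(\theta(\gamma))$, where
$$\tau(x)=\mathrm{diag}(x^{e_1},x^{e_2},x^{e_3},x^{e_4}).$$
Since $\theta(\gamma)$ generates $\F_q^*$, we get $\tau(\F_q^*)\subseteq G$.
Define
$$H=\langle\, g\,\tau(x)\,g^{-1}\ :\ g\in G,\ x\in k^*\,\rangle
\subseteq\GL(4,k).$$
This group is normalized by $G$. It is closed and connected, being generated
by closed connected subgroups (cf.\ \cite{Hum}, 7.5).

\begin{lemma}\label{count}
Let $f$ be a polynomial over $k$ in the $16$ matrix entries, of degree less
than $(\ell-1)/3$. If $f$ vanishes on $G$, then it vanishes on $H$.
Consequently, if $H=\GL(4,k)$ then $|G|\geq(\ell-1)\ell^{15}/C$.
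\end{lemma}

\begin{proof}
For $g_1,\dots,g_m\in G$, consider the polynomial
$$F(x_1,\dots,x_m)=
f\bigl(g_1\tau(x_1)g_1^{-1}\cdots g_m\tau(x_m)g_m^{-1}\bigr).$$
By (\ref{exponents}) it has degree less than $q-1$ in each variable. It
vanishes on $(\F_q^*)^m$, where the argument of $f$ lies in $G$. Hence $F=0$.
Every element of $H$ is such a product with all $x_i\in k^*$, so $f$ vanishes
on $H$.

Let $D$ be the largest integer less than $(\ell-1)/3$. If $H=\GL(4,k)$,
restriction to $G$ is injective on polynomials of degree at most $D$. Comparing
dimensions,
\[
|G|\ \ge\ \frac{(D+1)(D+2)\cdots(D+16)}{16!}
\ \ge\ \frac{(\ell-1)\,\ell^{15}}{3^{16}\cdot16!}.\qedhere
\]
\end{proof}

\section{Determination of the images}

The first three subsections show that $H=\GL(4,k)$ for almost every $\lambda$;
the others deduce the image. The conditions keep the numbers they have in
\cite{DV1}.

\subsection{Reducible case}

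\noindent{\bf Condition 2)}: {\it For some prime $p_0\nmid N$, the roots
$\alpha_1,\dots,\alpha_4$ of $\Pol_{p_0}$ are such that no
$\alpha_r\alpha_s/p_0^{\,i}$, with $r<s$ and $1\le i\le5$, is a root of unity.}

\medskip
Let $J$ run over the non-empty proper subsets of $\{1,2,3,4\}$, write
$\alpha_J=\prod_{j\in J}\alpha_j$, and put
$$R=p_0\prod_J\ \prod_{i=0}^{9}\bigl(\alpha_J^M-p_0^{\,iM}\bigr)\in\OO .$$
By (a), a factor can vanish only if $3|J|=2i$, that is, $|J|=2$ and $i=3$.
Condition 2) excludes this, so $R\neq0$. We assume from now on that
$\lambda\nmid R$.

Suppose that $G$ stabilizes a non-zero proper subspace of $V$, and let
$\delta:G_\Q\to k^*$ be the determinant on this subspace. By the
Kronecker--Weber theorem, $\delta=\varepsilon\bar\chi^{\,i}$ with $\varepsilon$
unramified at $\ell$ and $0\le i\le \ell-2$. On $I_\ell$ we have
$\bar\chi=\theta^{(q-1)/(\ell-1)}$ and $\delta=\theta^e$, where $e$ is a sum of
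at most three of the $e_j$. Both $e$ and $i(q-1)/(\ell-1)$ lie in $[0,q-2]$, so
they are equal, and (\ref{exponents}) gives $i\le9$. By (c), $\varepsilon^M$ is
unramified at every prime, hence trivial. Evaluating $\delta^M$ at $\Frob p_0$
gives $\alpha_J^M\equiv p_0^{\,iM}$ for some $J$, contrary to $\lambda\nmid R$.
Thus $G$ is irreducible on $V$.

\subsection{Imprimitive case}

\noindent{\bf Condition 3)}: {\it Each quadratic character $\psi$ of $G_\Q$
unramified outside $N$ takes the value $-1$ at some prime $p\nmid N$ for which
$p^3(a_p^2+\bar a_p^2)-a_p\bar a_pb_p\neq0$.}

\medskip
\noindent{\bf Condition 4)}: {\it Each cubic character $\phi$ of $G_\Q$
unramified outside $N$ takes a value other than $1$ at some prime $p\nmid N$
for which $a_p^2b_p+p^6-p^3a_p\bar a_p\neq0$.}

\medskip
There are finitely many such characters. Choose a prime $p$ for each, and let
$R'$ be the product of these primes and of the corresponding non-zero numbers.
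We assume from now on that $\lambda\nmid R'$.

Suppose that $H$ is reducible on $V$. The sum of the simple $H$-submodules is
$G$-stable, so it is $V$. Since $\tau(k^*)$ acts through four distinct
characters, these submodules are pairwise non-isomorphic and their sum is
direct. The irreducible group $G$ permutes them transitively. They are
therefore two planes or four lines, and we get a permutation representation
$\pi$ of $G_\Q$ of degree $2$ or $4$. The element $t\in H$ induces the trivial
permutation, and so does any element of $\ell$-power order. Hence $\pi$ is
unramified at $\ell$, and so outside $N$.

If the image of $\pi$ is the normal Klein subgroup of $\mathfrak S_4$, group
the lines into two pairs and replace $\pi$ by the action on the two resulting
planes. The only other transitive subgroup of $\mathfrak A_4$ is
$\mathfrak A_4$ itself, so two cases remain.

\medskip\noindent
i) {\it The character $\psi=\mathrm{sign}\circ\pi$ is non-trivial.} At the
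prime $p$ chosen for $\psi$, Frobenius exchanges the two planes, or acts on the
four lines as a transposition or a $4$-cycle. It then has two opposite
eigenvalues, so $\Pol_p\equiv(x^2-u)(x^2-a_px+v)$ for some $u,v\in k$. Thus
$b_p\equiv v-u$, $p^3\bar a_p\equiv-a_pu$ and $p^6\equiv-uv$, whence
$$p^6(a_p^2+\bar a_p^2)\equiv a_p^2u(u-v)\equiv p^3a_p\bar a_pb_p .$$

\noindent
ii) {\it The image of $\pi$ is $\mathfrak A_4$.} Its quotient of order $3$
gives a cubic character $\phi$. At the prime $p$ chosen for $\phi$, Frobenius
acts on the lines as a $3$-cycle, so $\Pol_p\equiv(x^3-u)(x-a_p)$ for some
$u\in k$. Thus $b_p\equiv0$ and $p^6\equiv p^3a_p\bar a_p$.

\medskip
Both cases contradict $\lambda\nmid R'$. Hence $H$ is irreducible on $V$.

\subsection{Self-dual case}

If $H$ does not contain $\SL(4,k)$, apply Lemma~\ref{connected} to
$g=\bar\sigma_\lambda(\Frob p_0)$. We get $\alpha_J^4\equiv p_0^{12}$ for some
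$J$ with two elements. Since $4\mid M$, this gives
$\alpha_J^M\equiv p_0^{3M}$, contrary to $\lambda\nmid R$. So $H$ contains
$\SL(4,k)$. As $\det\tau(x)$ is a positive power of $x$, we conclude that
$$H=\GL(4,k).$$

\subsection{The Hermitian form}

Let $\ell$ be inert, and write $B^*$ for the conjugate transpose of a matrix
$B$. The shape of $\Pol_p$ shows that $\sigma_\lambda$ and
$\chi^3(\sigma_\lambda^*)^{-1}$ both have trace $a_p$ at $\Frob p$. They are
absolutely irreducible by section 5.1, hence isomorphic by Chebotarev's
theorem. So there is a matrix $B\ne0$ over $K_\lambda$ with
$\sigma_\lambda^*B\sigma_\lambda=\chi^3B$.

Replacing $B$ by $B+B^*$ or by $\sqrt{-d}\,(B-B^*)$, and scaling by a power of
$\ell$, we may take $B$ Hermitian, integral and non-zero modulo $\ell$. The
kernel of its reduction is $G$-stable, so $B$ is unimodular. Such a form is
diagonalizable over $\OO_\lambda$, and every element of $\Z_\ell^*$ is a norm,
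so it has an orthonormal basis. In this basis
$$\sigma_\lambda^*\,\sigma_\lambda=\chi^3 .$$

\subsection{The residual image}

Put $\Sigma=\SL(4,\Z_\ell)$ and $\bar\Sigma=\SL(4,\ell)$ if $\ell$ is split.
Put $\Sigma=\SU(4,\Z_\ell)$ and $\bar\Sigma=\SU(4,\ell)$ if $\ell$ is inert. In
both cases $\bar\Sigma$ is perfect, is generated by transvections, and has
order
$$\ell^6(\ell^2-1)(\ell^3\mp1)(\ell^4-1)<\ell^{15}$$
(cf.\ \cite{T}, Chapters 4 and 10).

The group $G_1=\bar\sigma_\lambda(\ker\bar\chi)$ lies in $\bar\Sigma$ and has
index at most $\ell-1$ in $G$. By Lemma~\ref{count}, $|G_1|\ge\ell^{15}/C$, so
$$[\bar\Sigma:G_1]<C<\ell .$$
A transvection has order $\ell$, so it acts trivially on the set
$\bar\Sigma/G_1$ and therefore lies in $G_1$. Hence $G_1=\bar\Sigma$.

\subsection{The $\lambda$-adic image}

The closed group $\Delta=\Image(\sigma_\lambda)\cap\Sigma$ contains all
commutators of $\Image(\sigma_\lambda)$. Since $\bar\Sigma\subseteq G$ is
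perfect, $\Delta$ maps onto $\bar\Sigma$. We show that $\Delta=\Sigma$.

Let $\mathfrak s$ be the $\F_\ell$-space of trace zero matrices over $\F_\ell$
in the split case, and of trace zero skew-Hermitian matrices over
$\F_{\ell^2}$ in the inert case. If $1+\ell^nZ\in\Sigma$, with $Z$ integral and
$n\geq1$, then $Z$ reduces to an element of $\mathfrak s$.

The space $\mathfrak s$ is spanned by matrices of square zero. Indeed, for
$i\neq j$ take
$$E_{ii}-E_{jj}+cE_{ji}-c^{-1}E_{ij}$$
with $c\in\F_\ell^*$ in the split case, and $\sqrt{-d}$ times this matrix with
$c\bar c=-1$ in the inert case. Three values of $c$ give a basis of the part of
$\mathfrak s$ supported on the indices $i,j$, and these parts span
$\mathfrak s$.

If $X\in\mathfrak s$ and $X^2=0$, then $1+X\in\bar\Sigma$; lift it to
$1+Y\in\Delta$. As $Y^2\equiv0\pmod\ell$ and $\ell\ge5$, the binomial formula
and induction give
$$(1+Y)^{\ell^n}\equiv1+\ell^nY\pmod{\ell^{n+1}}\qquad(n\geq1).$$
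Products of these elements realize every element of $\mathfrak s$ at level $n$.
By induction, $\Delta$ and $\Sigma$ have the same image modulo every power of
$\ell$. Since $\Delta$ is closed, $\Delta=\Sigma$.

\subsection{Conclusion}

We write $P(\sigma_\lambda)$ for the projectivization of $\sigma_\lambda$, and
$\PSL(4,\Z_\ell)$ or $\PSU(4,\Z_\ell)$ for the projective image of $\Sigma$.

\begin{theorem}\label{main}
Let $\{\sigma_\lambda\}$ be a family as in section 2 which satisfies
conditions 2), 3) and 4). For almost every $\lambda$ the following holds in a
suitable basis.

\smallskip\noindent
1) If $\ell$ splits in $K$, then
$$\Image(\sigma_\lambda)=\{g\in\GL(4,\Z_\ell):\ \det g\in(\Z_\ell^*)^6\}.$$
In particular $\Image(P(\sigma_\lambda))\supseteq\PSL(4,\Z_\ell)$.

\smallskip\noindent
2) If $\ell$ is inert in $K$, then
$$\Image(\sigma_\lambda)=\{g\in\GL(4,\OO_\lambda):\ g^*g=z^3,\ \det g=z^6
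\text{ for some } z\in\Z_\ell^*\}.$$
The group $\Image(P(\sigma_\lambda))$ equals $\PSU(4,\Z_\ell)$ if
$\ell\equiv1\pmod4$, and contains it with index $2$ if $\ell\equiv3\pmod4$.
\end{theorem}

\begin{proof}
The image contains $\Sigma$ by section 5.6. Its class modulo $\Sigma$ is given
by $\det\sigma_\lambda=\chi^6$ and, for inert $\ell$, by
$\sigma_\lambda^*\sigma_\lambda=\chi^3$. Since $\chi$ maps onto $\Z_\ell^*$,
both formulas follow.

Let $\ell$ be inert and let $g$ be in the image, with $g^*g=\nu$ and
$\det g=\nu^2$. For a scalar $s$, we have $g\in s\Sigma$ if and only if
$s\bar s=\nu$ and $s^4=\nu^2$, that is, $s\bar s=\nu$ and $\bar s=\pm s$. Such
an $s$ exists exactly when $\nu$ or $\nu/d$ is a square in $\Z_\ell^*$. Now
$-d$ is a non-square. If $\ell\equiv1\pmod4$, then $d$ is a non-square and $s$
always exists. If $\ell\equiv3\pmod4$, then $d$ is a square and $s$ exists
exactly when $\nu=z^3$ is a square. This defines a subgroup of index $2$.
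\end{proof}

\noindent Remark: Conditions 1), 5), 6) and 7) of \cite{DV1} have not been
used, so the theorem covers every family considered in Theorem 5.1 there. For
$K=\Q(\sqrt{-3})$, the equality with $\PSU(4,\Z_\ell)$ stated there holds for
almost every $\ell\equiv5\pmod{12}$ and fails for almost every
$\ell\equiv11\pmod{12}$. Complex conjugation, for which $\nu=-1$, is then an
explicit element whose projective image lies outside $\PSU(4,\Z_\ell)$.

\section{The finite exceptional set}

The proof is effective. The conclusion of Theorem~\ref{main} holds whenever
$$\ell>\max(C,\dim S)\qquad\text{and}\qquad\lambda\nmid NdRR',$$
and $R$ and $R'$ can be computed from $M$ and finitely many polynomials
$\Pol_p$. However, $C$ is about $9\cdot10^{20}$. This does not matter for a
statement about almost every prime, but our argument does not replace the
numerical work in sections 6 and 7 of \cite{DV1}, where the classification of
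subgroups is used to reach primes as small as $13$.

\begin{thebibliography}{D-V2}

\bibitem[Be]{Be} Berthelot, P., Alt\'erations de vari\'et\'es alg\'ebriques
(d'apr\`es A.~J. de Jong), S\'eminaire Bourbaki, exp. 815, Ast\'erisque
{\bf 241} (1997), 273--311.

\bibitem[De]{De} Deligne, P., La conjecture de Weil I, Publ. Math. IHES
{\bf 43} (1974), 273--307.

\bibitem[D-V1]{DV1} Dieulefait, L., Vila, N., Geometric families of
$4$-dimensional Galois representations with generically large images, Math. Z.
{\bf 259} (2008), 879--893. Statements and numbering are quoted from the 2004
preprint, arXiv:math/0409300.

\bibitem[D-V2]{DV2} Dieulefait, L., Vila, N., On the classification of
geometric families of $4$-dimensional Galois representations, Math. Res. Lett.
{\bf 18} (2011); arXiv:0810.2203.

\bibitem[Do]{Do} Dorat, L., Tore de l'inertie mod\'er\'ee, J. Th\'eor. Nombres
Bordeaux {\bf 20} (2008), 243--279.

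\bibitem[Dv]{Dv} Dvir, Z., On the size of Kakeya sets in finite fields,
J. Amer. Math. Soc. {\bf 22} (2009), 1093--1097.

\bibitem[F-L]{FL} Fontaine, J.-M., Laffaille, G., Construction de
repr\'esentations $p$-adiques, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15}
(1982), 547--608.

\bibitem[F-M]{FM} Fontaine, J.-M., Messing, W., $p$-adic periods and $p$-adic
\'etale cohomology, Contemp. Math. {\bf 67} (1987), 179--207.

\bibitem[H1]{H1} Hui, C. Y., $\ell$-independence for compatible systems of
(mod $\ell$) representations, Compos. Math. {\bf 151} (2015); arXiv:1305.2001.

\bibitem[H2]{H2} Hui, C. Y., Monodromy of subrepresentations and
irreducibility of low degree automorphic Galois representations, J. London
Math. Soc. {\bf 108} (2023); arXiv:2208.04002.

\bibitem[H-L]{HL} Hui, C. Y., Larsen, M., Type A images of Galois
representations and maximality, Math. Z. {\bf 284} (2016), 989--1003.

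\bibitem[Hum]{Hum} Humphreys, J. E., {\it Linear algebraic groups}, Graduate
Texts in Mathematics 21, Springer-Verlag, 1975.

\bibitem[N-W]{NW} Nie, Z., Wang, A. Y., Hilbert functions and the finite degree
Zariski closure in finite field combinatorial geometry, J. Combin. Theory
Ser.~A {\bf 134} (2015); arXiv:1402.3018.

\bibitem[N]{N} Nori, M. V., On subgroups of $\GL_n(\F_p)$, Invent. Math.
{\bf 88} (1987), 257--275.

\bibitem[S]{S} Serre, J.-P., {\it Abelian $\ell$-adic representations and
elliptic curves}, Benjamin, 1968.

\bibitem[S1]{S1} Serre, J.-P., Propri\'et\'es galoisiennes des points d'ordre
fini des courbes elliptiques, Invent. Math. {\bf 15} (1972), 259--331.

\bibitem[S2]{S2} Serre, J.-P., {\it \OE uvres}, vol. IV, Springer-Verlag, 2000.

\bibitem[T]{T} Taylor, D. E., {\it The geometry of the classical groups},
Heldermann, 1992.

\end{thebibliography}
\end{document}
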